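\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\Cab}{\wbar{\mathscr{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\partial}
\newcommand{\db}{\wbar{\partial}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A short proof of stability and uniqueness for the 2D inverse Schr\"odinger problem with $W^{\varepsilon,p}$ potentials}
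\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Foreword}
This note gives a new proof of the main theorem of Bl{\aa}sten's manuscript \cite{blasten}. The hypotheses are unchanged, and the exponent of the logarithm comes out better. We quote no lemma of that manuscript and no other result on inverse problems. The textbook facts that we rely on are listed in section \ref{notation}.

\section{Abstract}
Let $\O$ be the unit disc. Let $q_1,q_2$ lie in a bounded subset of $W^{\varepsilon,a}(\O)$, $\varepsilon>0$, $a>2$, and let $\delta<1$ be the distance between their Dirichlet-Neumann maps. Theorem \ref{main} states that
\[
\norm{q_1-q_2}_{L^2(\O)} \leq C' (\ln \delta^{-1})^{-s}, \qquad 0<s<\min(\varepsilon,\tfrac12).
\]
The theorem of \cite{blasten} is the case $s=\min(4\varepsilon,1)/8$.

The idea is to write the product of two of Bukhgeim's exponentials as $e^{inx_1x_2}e^{-ik\cdot x}$ and to move the first factor into the potentials. For $V_j=e^{inx_1x_2}q_j$ and $V=V_1-V_2$, Alessandrini's identity gives
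\[
\abs{\what V(k)} \leq Ce^{2n+2\abs{k}}\delta + C N_V(k)\big(N_{V_1}(k)+N_{V_2}(k)\big),
\]
where $N_V(k)$ is a weighted $L^2$ norm of $\what V$ around $k$. By Young's inequality $\norm{N_V}_4\leq C\norm{\what V}_2$. The factor $e^{inx_1x_2}$ preserves $L^2$ norms but flattens Fourier transforms, so $\norm{N_{V_j}}_4$ is small when $n$ is large. Hence for one \emph{fixed} $n$ the last term can be absorbed in $L^2$, however large the potentials are.

The closest earlier work is by Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY}, who simplified the method of \cite{blasten} and obtained the exponent $s/2$ for $H^s$ potentials. Both papers recover $q_1-q_2$ by stationary phase as $n\to\infty$, so their error integrals have to decay faster than $n^{-1}$. This takes a cut-off at the critical point, an integration by parts and estimates for Cauchy integrals on the boundary. It also takes either interpolation spaces \cite{blasten} or a separate analysis of the first order terms \cite{BIY}. None of these steps occurs below. Uniqueness for $L^p$ potentials was proved for $p>2$ in \cite{IY,BIY}, for $p>4/3$ in \cite{BTW}, and for $p>1$ by C\^arstea and Wang \cite{CW}, who estimate the Born series term by term, and by Feizmohammadi \cite{F}, who uses a $\db$-equation in the frequency and unique continuation. Our argument also gives that result in the disc (remark \ref{LpRemark}).

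Several ingredients are borrowed. The quadratic phase and the integral equation for the solutions come from Bukhgeim \cite{bukhgeim}, in the form used in \cite{blasten}. The integral identity and the splitting into low and high frequencies are Alessandrini's \cite{alessandrini}. Integrating over $k$ amounts to integrating over the critical point, as in \cite{blasten,BIY}, and averaging a Fourier-weighted norm of the potential over the phase is an idea of Haberman and Tataru \cite{HT}. Once $n$ is fixed the argument is perturbative, in the spirit of the local uniqueness theorem of Sylvester and Uhlmann \cite{SU}; see \cite{LTS} for another stability proof by absorption. What appears to be new is the use of a fixed quadratic phase to bring large potentials into this perturbative range.

\section{Notation and standard facts}
\label{notation}
\begin{itemize}
\item We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2\in\C$, and likewise for $k$. Thus $k\cdot x=\operatorname{Re}(\wbar kz)$ and $\Delta=4\d\db$. Lebesgue measure is $m$.
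\item A \emph{potential} is a complex function that belongs to $L^p(\O)$ for some $p>1$. Potentials are always extended by zero to $\C$.
\item $\norm{\cdot}_p$ is the $L^p(\C)$ norm and $\norm{\cdot}_{1,2}$ is the $H^1(\O)$ norm.
\item $\what f(\xi)=\int e^{-i\xi\cdot x}f\,dm$ and $\norm{f}_{H^s}=\norm{(1+\abs{\xi}^2)^{s/2}\what f\,}_2$.
\item A plain $C$ is an absolute constant, which may change from line to line.
\end{itemize}
Besides Plancherel's theorem and the inequalities of H\"older, Young and Hausdorff--Young, we use the following facts.
\begin{itemize}
\item[(A)] $H^1(\O)$ embeds in $L^r(\O)$ for all $r<\infty$, and there is a bounded extension operator $H^1(\O)\to H^1(\C)$. The trace $\Tr:H^1(\O)\to H^{1/2}(\d\O)$ is bounded and onto, with kernel $H^1_0(\O)$.
\item[(B)] Let $\Ca$ and $\Cab$ be the convolutions with $1/(\pi z)$ and $1/(\pi\wbar z)$, acting on $L^1(\O)$. Then $\db\Ca g=\d\Cab g=g$, and both operators are bounded $L^2(\O)\to H^1(\O)$ \cite[ch.~4]{AIM}.
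\item[(C)] If $a>2$ and $0<s<\min(\varepsilon,\frac12)$, then extension by zero is bounded $W^{\varepsilon,a}(\O)\to H^s(\C)$ (\cite[3.3.1]{triebel} and \cite[ch.~1, thm 11.4]{LM}). Multiplication by a function in $C_0^\infty(\C)$ is bounded on $H^s(\C)$.
\end{itemize}

\section{Fourier estimates}

\begin{definition}
Let $w(\xi)=(1+\abs{\xi}^2)^{-1}$. For a potential $V$ we set
\begin{equation}
N_V=\big(\abs{\what V}^2\ast w\ast w\big)^{1/2}.
\end{equation}
\end{definition}

\begin{lemma}[Averaging]
\label{averaging}
If $2\leq b<r\leq\infty$, then $\norm{N_V}_r\leq C_{b,r}\norm{\what V}_b$.
\end{lemma}
\begin{proof}
Let $\frac1t=1-\frac1b+\frac1r$. Then $t>1$, so $w\in L^t(\C)$. Young's inequality gives
\[
\norm{N_V}_r^2=\big\lVert\abs{\what V}^2\ast w\ast w\big\rVert_{r/2}\leq\norm{\what V}_b^2\norm{w}_t^2. \qedhere
\]
\end{proof}

In particular $N_V$ is bounded, by the Hausdorff--Young inequality. The next lemma is the usual bound of an operator by its Hilbert--Schmidt norm.

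\begin{lemma}[Bilinear estimate]
\label{bilinear}
If $V$ is a potential, $k\in\C$ and $f,g\in H^1(\O)$, then
\begin{equation}
\Big|\int_\O e^{-ik\cdot x}Vfg\,dm\Big|\leq CN_V(k)\norm{f}_{1,2}\norm{g}_{1,2}.
\end{equation}
\end{lemma}
\begin{proof}
By (A) and density it suffices to treat $f,g\in C_0^\infty(\C)$, with their $H^1(\C)$ norms on the right. By Fourier inversion the integral is
\[
(2\pi)^{-4}\iint \what V(k-\xi-\eta)\sqrt{w(\xi)w(\eta)}\;\frac{\what f(\xi)\,\what g(\eta)}{\sqrt{w(\xi)w(\eta)}}\,dm(\xi)\,dm(\eta).
\]
Now apply the Cauchy--Schwarz inequality in $(\xi,\eta)$.
\end{proof}

The oscillation of the quadratic phase is used only in the following crude form of the dispersive estimate. Any rate of decay would do.

\begin{lemma}[Flattening]
\label{flattening}
Let $0<s\leq1$ and $n\geq1$. Let $q\in H^s(\C)$ vanish outside $\O$, and put $V=e^{inx_1x_2}q$. Then
\begin{equation}
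\norm{\what V}_\infty\leq Cn^{-s/4}\norm{q}_{H^s}
\qquad\text{and}\qquad
\norm{N_V}_4\leq Cn^{-s/12}\norm{q}_{H^s}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=n^{-1/2}$ and $q_\rho(x)=\frac1{2\rho}\int_{-\rho}^\rho q(x_1-t,x_2)\,dt$. This averaging multiplies the Fourier transform in $x_1$ by $\sigma(\rho\xi_1)$, where $\sigma(t)=t^{-1}\sin t$. Since $\abs{1-\sigma(t)}\leq2\abs{t}^s$ and $q-q_\rho$ vanishes outside $2\O$,
\[
\norm{q-q_\rho}_1\leq C\norm{q-q_\rho}_2\leq C\rho^s\norm{q}_{H^s}.
\]
For $q_\rho$ we integrate first in $x_1$, and then use Cauchy--Schwarz and $\sigma\in L^2(\R)$:
\[
\Big|\int_\C e^{inx_1x_2-ik\cdot x}q_\rho\,dm\Big|
\leq\int_\O\big|\sigma\big(\rho(k_1-nx_2)\big)\big|\,\abs{q}\,dm
\leq C(\rho n)^{-1/2}\norm{q}_2.
\]
Thus $\abs{\what V(k)}\leq C(n^{-s/2}+n^{-1/4})\norm{q}_{H^s}$, which gives the first claim. The second follows, because lemma \ref{averaging} gives
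\[
\norm{N_V}_4\leq C\norm{\what V}_3\leq C\norm{\what V}_\infty^{1/3}\norm{q}_2^{2/3}. \qedhere
\]
\end{proof}

\section{Bukhgeim's solutions}
For $n\geq1$ and $k\in\C$ we write
\begin{equation}
\Phi(z)=-\tfrac{in}{4}z^2-\tfrac12\wbar kz,\qquad
E=e^{i(\Phi+\wbar\Phi)}=e^{inx_1x_2-ik\cdot x}.
\end{equation}
All that the construction needs is that $\Phi$ is holomorphic and $\abs{E}=1$.

\begin{theorem}
\label{solutions}
There is an absolute constant $c_0>0$ with the following property. Let $q$ be a potential, $V=e^{inx_1x_2}q$ and $N_V(k)\leq c_0$. Then $\Delta u+qu=0$ has solutions $e^{i\Phi}f$ and $e^{i\wbar\Phi}\tilde f$ in $H^1(\O)$ with
\begin{equation}
\norm{f-1}_{1,2}+\norm{\tilde f-1}_{1,2}\leq CN_V(k).
\end{equation}
\end{theorem}
\begin{proof}
Let $f\in H^1(\O)$ and $g\in L^\infty(\O)$. We have $qf\in L^1(\O)$ and $Eq=e^{-ik\cdot x}V$. Hence Fubini's theorem, lemma \ref{bilinear} and (B) give
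\[
\Big|\int_\O g\,\Cab(Eqf)\,dm\Big|=\Big|\int_\O Eqf\,\Cab g\,dm\Big|
\leq CN_V(k)\norm{f}_{1,2}\norm{g}_{L^2(\O)}.
\]
By duality $\norm{\Cab(Eqf)}_{L^2(\O)}\leq CN_V(k)\norm{f}_{1,2}$. Using (B) again, we see that
\[
Tf=\tfrac14\Ca\big(\wbar E\,\Cab(Eqf)\big)
\]
defines an operator on $H^1(\O)$ of norm at most $C_0N_V(k)$, with $C_0$ absolute. Take $c_0=1/(2C_0)$. Then the equation $f=1-Tf$ has a solution with $\norm{f}_{1,2}\leq2\norm{1}_{1,2}$, and so $\norm{f-1}_{1,2}=\norm{Tf}_{1,2}\leq CN_V(k)$. By (B) it satisfies $4\d(E\db f)=-Eqf$. Since $\db e^{i\Phi}=\d e^{i\wbar\Phi}=0$,
\[
\Delta(e^{i\Phi}f)=4\d(e^{i\Phi}\db f)=4e^{-i\wbar\Phi}\d(E\db f)=-qe^{i\Phi}f.
\]
To get $\tilde f$, exchange $\d$ with $\db$, $\Ca$ with $\Cab$, and $\Phi$ with $\wbar\Phi$.
\end{proof}

\section{Well-posedness and Alessandrini's identity}

\begin{definition}
The direct problem for a potential $q$ is \emph{well-posed} if each $f\in H^{1/2}(\d\O)$ is the trace of exactly one solution $u\in H^1(\O)$ of $\Delta u+qu=0$, and the map $f\mapsto u$ is bounded. The \emph{Dirichlet-Neumann map} $\Lambda_q:H^{1/2}(\d\O)\to H^{-1/2}(\d\O)$ is then given by
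\begin{equation}
\label{DN}
(\Lambda_qf,\Tr v)=\int_\O(-\nabla u\cdot\nabla v+quv)\,dm,\qquad v\in H^1(\O).
\end{equation}
\end{definition}

The integral vanishes for $v\in H_0^1(\O)$, so it depends on $v$ only through $\Tr v$. Taking $v$ to be a solution too shows that $\Lambda_q$ is symmetric. From now on $q_1$ and $q_2$ are potentials with well-posed direct problems, and
\[
\delta=\norm{\Lambda_{q_1}-\Lambda_{q_2}}_{H^{1/2}(\d\O)\to H^{-1/2}(\d\O)}.
\]

\begin{lemma}[Alessandrini]
\label{identity}
If $u_j\in H^1(\O)$ and $\Delta u_j+q_ju_j=0$, then
\begin{equation}
\Big|\int_\O(q_1-q_2)u_1u_2\,dm\Big|\leq C\delta\norm{u_1}_{1,2}\norm{u_2}_{1,2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{DN} the integral is $(\Lambda_{q_1}\Tr u_1,\Tr u_2)-(\Lambda_{q_2}\Tr u_2,\Tr u_1)$. By symmetry this equals $\big((\Lambda_{q_1}-\Lambda_{q_2})\Tr u_1,\Tr u_2\big)$, and $\Tr$ is bounded.
\end{proof}

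\section{The proof}
We write $V_j=e^{inx_1x_2}q_j$ and $V=V_1-V_2$. The following inequality needs no smallness assumption, because it is trivial wherever theorem \ref{solutions} does not apply.

\begin{lemma}
\label{pointwise}
For all $n\geq1$ and $k\in\C$,
\begin{equation}
\abs{\what V(k)}\leq Ce^{2n+2\abs{k}}\delta+CN_V(k)\big(N_{V_1}(k)+N_{V_2}(k)\big).
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{bilinear} with $f=g=1$ gives $\abs{\what V(k)}\leq CN_V(k)$. This settles the case $N_{V_1}(k)+N_{V_2}(k)>c_0$.

In the other case theorem \ref{solutions} provides solutions $u_1=e^{i\Phi}f_1$ for $q_1$ and $u_2=e^{i\wbar\Phi}f_2$ for $q_2$, with $\norm{f_j-1}_{1,2}\leq CN_{V_j}(k)$ and hence $\norm{f_j}_{1,2}\leq C$. In $\O$ both $\abs{\Phi}$ and $\abs{\Phi'}$ are at most $(n+\abs{k})/2$, so $\norm{u_j}_{1,2}\leq Ce^{n+\abs{k}}$. Since $(q_1-q_2)u_1u_2=e^{-ik\cdot x}Vf_1f_2$, we have
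\[
\what V(k)=\int_\O(q_1-q_2)u_1u_2\,dm-\int_\O e^{-ik\cdot x}V\big((f_1-1)f_2+(f_2-1)\big)\,dm.
\]
Estimate the first integral by lemma \ref{identity}. Estimate the second by lemma \ref{bilinear}, applied to the pairs $(f_1-1,f_2)$ and $(1,f_2-1)$.
\end{proof}

\begin{theorem}
\label{main}
Let $M>0$, $\varepsilon>0$, $a>2$ and $0<s<\min(\varepsilon,\frac12)$. There is a constant $C'$, depending only on these four numbers, such that the following holds. If $\norm{q_j}_{W^{\varepsilon,a}(\O)}\leq M$ for $j=1,2$, both direct problems are well-posed and $\delta=\norm{\Lambda_{q_1}-\Lambda_{q_2}}<1$, then
\begin{equation}
\label{stability}
\norm{q_1-q_2}_{L^2(\O)}\leq C'(\ln\delta^{-1})^{-s}.
\end{equation}
For $\delta=0$ this means that $q_1=q_2$. In particular one may take $s=\min(4\varepsilon,1)/8$.
\end{theorem}
\begin{proof}
Primed constants depend only on $M,\varepsilon,a,s$. By (C) we have $\norm{q_j}_{H^s}\leq M'$.

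Let $K>0$ and take the $L^2$ norm over $\abs{k}\leq K$ in lemma \ref{pointwise}. H\"older's inequality and lemmas \ref{averaging} and \ref{flattening} give
\begin{equation}
\label{low}
\begin{split}
\norm{\what V}_{L^2(\abs{k}\leq K)}
&\leq CKe^{2n+2K}\delta+C\norm{N_V}_4\big(\norm{N_{V_1}}_4+\norm{N_{V_2}}_4\big)\\
&\leq Ce^{2n+3K}\delta+C_1M'n^{-s/12}\norm{\what V}_2,
\end{split}
\end{equation}
with $C_1$ absolute. Fix $n=\max\big(1,(2C_1M')^{12/s}\big)$, so that the last term is at most $\frac12\norm{\what V}_2$.

For the high frequencies write $V=\chi e^{inx_1x_2}(q_1-q_2)$, where $\chi\in C_0^\infty(\C)$ equals $1$ on $\O$. As $n$ is fixed, (C) gives
\begin{equation}
\label{high}
\norm{\what V}_{L^2(\abs{k}>K)}\leq K^{-s}\norm{V}_{H^s}\leq M''K^{-s}.
\end{equation}
Add \eqref{low} and \eqref{high}. Since $\norm{\what V}_2=2\pi\norm{q_1-q_2}_2$ is finite, we may move $\frac12\norm{\what V}_2$ to the left. This leaves
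\begin{equation}
\norm{q_1-q_2}_2\leq C''\big(e^{3K}\delta+K^{-s}\big)\qquad\text{for all }K>0.
\end{equation}
If $\delta=0$, let $K\to\infty$. Otherwise choose $K=\frac16\ln\delta^{-1}$. Then $e^{3K}\delta=e^{-3K}\leq K^{-s}$, and \eqref{stability} follows.
\end{proof}

\begin{remark}
The a priori bound entered only through $\norm{q_j}_{H^s}\leq M'$. So for any $0<s\leq1$ the estimate \eqref{stability} holds for potentials whose zero extensions lie in a bounded subset of $H^s(\C)$. This is twice the exponent given in \cite{BIY}.
\end{remark}

\begin{remark}
\label{LpRemark}
The same lemmas prove the uniqueness theorem of \cite{CW,F} in the disc. Let $q_j\in L^p(\O)$ with $1<p\leq2$, let $\delta=0$, and put $b=p/(p-1)$. Then $\norm{\what{V_j}}_b\leq C\norm{q_j}_p$ by the Hausdorff--Young inequality. Lemma \ref{pointwise}, H\"older's inequality and lemma \ref{averaging} with $r=2b$ give
\[
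\norm{\what V}_b\leq C_p\norm{\what V}_b\sum_{j=1}^2\norm{\what{V_j}}_{3b/2}
\leq C_p\norm{\what V}_b\sum_{j=1}^2\norm{\what{V_j}}_b^{2/3}\norm{\what{V_j}}_\infty^{1/3}.
\]
By lemma \ref{flattening} and the density of $C_0^\infty(\O)$ in $L^1(\O)$, we have $\norm{\what{V_j}}_\infty\to0$ as $n\to\infty$. Thus $V=0$ for large $n$, which means that $q_1=q_2$.
\end{remark}

\end{document}
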